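\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\CAo}{\mathsf{CA}_0}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\DRT}{\mathsf{DRT}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Snd}{\mathsf{Snd}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\hyp}{\text{-}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
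\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lim}{Lim}

\title[Definable Ramsey theorem and $\beta$-model reflection]{The definable Ramsey theorem, bounded choice and iterated $\beta$-model reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the strength of two schemata of second-order arithmetic with no restriction on formulas. One is Ramsey's theorem for all definable colorings. The other is bounded choice, which says that every definable function on $\N$ is dominated by a function that exists as a set. Over $\RCAo$ with full induction, both have the same $\Pi^1_2$-consequences as $\beta$-model reflection of the $\Pi^1_3$-soundness of $\Pi^1_2\hyp\CAo$. We also axiomatize their $\Pi^1_3$-consequences by iterated $\beta$-model reflection. It follows that both schemata prove the consistency of $\Pi^1_2\hyp\CAo$, although neither proves $\Delta^1_2$-comprehension.
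\end{abstract}

\maketitle

\section{Introduction}

Axiom schemata of arithmetic are often measured by comparing them with reflection principles.

For the choice schemata of second-order arithmetic, this comparison is well understood. Dependent choice for $\Sigma^1_{n+1}$-formulas is equivalent to $\beta_n$-model reflection for $\Pi^1_{n+2}$-formulas \cite{Simpson}. In \cite{Cantini}, Cantini reduced it to iterated comprehension. In \cite{Suzuki}, Suzuki axiomatized its consequences of low complexity, and those of its transfinite version, by iterated $\beta_n$-model reflection. In \cite{ASY}, Aguilera, Suzuki and Yokoyama gave such axiomatizations for strong dependent choice. In each of these hierarchies the strength increases with $n$, and the schema for all formulas proves full second-order arithmetic $\mathsf{Z}_2$. This happens because choice contains comprehension: to choose a truth value for each number is to form a set.

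In this paper, we study what is left of choice when comprehension is not built into it. We consider two schemata, each for \emph{all} formulas, over $\RCAo$ with full induction. Bounded choice $\BC$ gives only a bound for the witnesses of a statement $\forall x\exists y\,\varphi(x,y)$. The definable Ramsey theorem $\DRT$ gives an infinite homogeneous set for each definable coloring of $n$-element sets. Let $\Snd$ state that every $\Pi^1_3$-theorem of $\Pi^1_2\hyp\CAo$ is true. We prove that
\[
\Th_{\Pi^1_2}(\DRT)\equiv\Th_{\Pi^1_2}(\BC)\equiv\Th_{\Pi^1_2}(\ACAo+\beta_1\RFN(\Snd)),
\]
where $\beta_1\RFN(\Snd)$ says that every set belongs to a coded $\beta$-model of $\Snd$. We also characterize the $\Pi^1_3$-consequences. Thus, unlike the usual choice schemata, these schemata stay far below $\mathsf{Z}_2$. Their strength lies strictly between that of $\Pi^1_2\hyp\CAo$ and that of $\Pi^1_2\hyp\CA$, the same system with full induction.

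The lower bound builds on an idea of Solovay \cite{Solovay}, who used fast-growing functions to encode inductive definitions. In \cite{Tanaka}, Tanaka related inductive definitions to Ramsey's theorem for analytic partitions. In \cite{Taranovsky}, Taranovsky studied the predicates definable from fast-growing sequences. In \cite{ST}, Sanders and Taranovsky studied numerical choice principles in reverse mathematics. We use the connection between determinacy and $\Snd$ proved by Pacheco and Yokoyama \cite{PY}, which rests on the work of Heinatsch and M\"ollerfeld \cite{HM} and of Ko{\l}odziejczyk and Michalewski \cite{KM}. The upper bound is the main contribution of this paper. It combines a variant of Mathias forcing with an ultrafilter \cite{Mathias} and a symmetry argument in the style of Feferman \cite{Feferman}. The new point is an iteration of this forcing that is both homogeneous and definable in a weak ground model.

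In Section 2, we state the main theorem and prove the lower bound by means of parity games. In Section 3, we construct the iteration. In Section 4, we use it to give a model-theoretic proof of the upper bound. In Section 5, we derive the axiomatizations by iterated reflection and compare the two schemata with comprehension.

\section{Bounded choice and parity games}

We follow \cite{Simpson} for the basic systems and \cite{Suzuki} for the notation of reflection principles. In particular, $T\equiv T'$ means that $T$ and $T'$ have the same theorems. A $\beta$-submodel is a submodel with the same first-order part that is elementary for $\Sigma^1_1$-formulas. We write $h\leq^* g$ if $h(x)\leq g(x)$ for all large $x$.

\begin{definition}
The theory $\BC$ consists of $\RCAo$, induction for all formulas, and the schema
\[
\forall x\exists y\,\varphi(x,y)\to\exists f\,\forall x\,\exists y\leq f(x)\,\varphi(x,y).
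\]
The theory $\DRT$ consists of $\RCAo$, induction for all formulas, and the schema
\[
\forall n\,\exists H\,\bigl(H\text{ is infinite}\land(\forall x\in[H]^n\,\varphi(x)\lor\forall x\in[H]^n\,\lnot\varphi(x))\bigr).
\]
Here, $\varphi$ ranges over all $L_2$-formulas with parameters, and $[H]^n$ is the set of $n$-element subsets of $H$.
\end{definition}

\begin{definition}
Let $\Snd$ be the $\Pi^1_3$-sentence stating that every $\Pi^1_3$-sentence provable in $\Pi^1_2\hyp\CAo$ is true. Let $\R$ be the finitely axiomatized theory $\ACAo+\beta_1\RFN(\Snd)$.
\end{definition}

We note that $\ACAo+\Snd$ proves $\Pi^1_1\hyp\CAo$. Since $\Sigma^1_2$-formulas are upward absolute from $\beta$-models, $\R$ proves $\Snd$. Our main theorem is the following.

\begin{theorem}\label{thm main}
For a $\Pi^1_3$-sentence $\pi$, the following are equivalent.
\begin{enumerate}
\item $\BC\vdash\pi$.
\item $\DRT\vdash\pi$.
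\item $\R$ proves that every coded $\beta$-model of $\Snd$ satisfies $\pi$.
\end{enumerate}
\end{theorem}

In this section, we prove $(1\to2)$ and $(3\to1)$.

\begin{lemma}\label{lem DRT BC}
$\DRT$ proves $\BC$.
\end{lemma}
\begin{proof}
Assume $\forall x\exists y\,\varphi(x,y)$. Call a pair $a<b$ good if $\forall x\leq a\,\exists y\leq b\,\varphi(x,y)$. By induction on $a$, the pair $a<b$ is good for all large $b$. Hence all pairs from an infinite homogeneous set $H$ are good. Let $f(x)$ be the second element of $H$ above $x$.
\end{proof}

\begin{lemma}[$\BC$]\label{lem dominate}
The following hold.
\begin{enumerate}
\item $\Pi^1_1\hyp\CAo$.
\item For each $\Sigma^1_2$-formula $\varphi(x,h)$, there is $g$ such that $\forall x(\exists h\,\varphi(x,h)\to\exists h\leq^*g\,\varphi(x,h))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every definable partial function from $\N$ to $\N$ is bounded by a function.

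(1) Bounding least witnesses gives $\Sigma^0_1$-comprehension. Let $\langle T_e\rangle_e$ be a sequence of trees. Let $f(e,u)$ bound the least $m$ such that $u^\frown m$ extends to a path through $T_e$, if there is one. If $T_e$ has a path, then
\[
\{u\in T_e:\forall i<|u|\;u(i)\leq f(e,u{\upharpoonright}i)\}
\]
is infinite, by induction. The converse holds by K\"onig's lemma. Thus, the set of $e$ such that $T_e$ has a path is arithmetical in $f$ and the trees.

(2) By $\Sigma^1_2$-uniformization, which is provable in $\Pi^1_1\hyp\CAo$ \cite[Section VI.2]{Simpson}, some formula selects a witness $h_x$ for each $x$ that has one. Let $f(x,y)$ bound $h_x(y)$, and put $g(y)=\max_{x\leq y}f(x,y)$.
\end{proof}

\subsection{Parity games}

\begin{definition}
A \emph{parity game} is a countable directed graph in which each position belongs to player $0$ or player $1$ and has a priority from a fixed finite set of numbers. The owner of the current position chooses the next one, and loses if there is none. Player $i$ wins an infinite play if the largest priority occurring infinitely often is congruent to $i$ modulo $2$.

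A \emph{solution} is a partition of the positions into $W_0$ and $W_1$, together with a positional strategy for each player $i$ that wins from every position in $W_i$. Let $\Par_n$ state that every parity game with priorities at most $n$ has a solution.
\end{definition}

Being a solution is a $\Pi^1_1$-condition. By exchanging the players, $\Par_n$ also applies to games with priorities in $\{1,\ldots,n+1\}$. We use the following theorem.

\begin{theorem}[Pacheco--Yokoyama \cite{PY}]\label{thm PY}
Over $\ACAo$, $\Snd$ is equivalent to the statement that, for all $n$, every Gale--Stewart game on $\N$ whose payoff is in the $n$-th level of the difference hierarchy over $\Sigma^0_2$ is determined.
\end{theorem}

Such a game is a parity game on $\N^{<\N}$. Indeed, its winner is given by the parity of the largest $i$ such that the play is in $B_i$, for a finite decreasing sequence of $\Pi^0_2$-sets $B_i$ starting with the whole space. Write $B_i$ as the set of plays with infinitely many initial segments in a set $Q_i$, where $Q_0=\N^{<\N}$. Give $u$ the priority $\max\{i:u\in Q_i\}$. Therefore, $\ACAo+\forall n\,\Par_n$ proves $\Snd$.

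\begin{lemma}[$\BC$]\label{lem base}
$\Par_0$ holds.
\end{lemma}
\begin{proof}
Let $W_0$ be the $\Sigma^1_1$-set of positions from which player $0$ has a winning strategy. Player $1$ cannot leave $W_0$, and player $0$ wins by staying in it. By open determinacy in a coded $\beta$-model, choose a winning strategy for player $1$ from each $v\notin W_0$. The finite plays following these strategies form a well-founded tree. Let $p(v)$ be the least such play ending in $v$, in the Kleene--Brouwer order. At $v$, let player $1$ move as after $p(v)$. Then $p(v)$ decreases at every move, so this positional strategy wins.
\end{proof}

For the rest of this subsection, we work in $\BC$ and assume $\Par_n$. Let $\A$ be a parity game with priorities at most $n+1$. We call the positions of priority $n+1$ \emph{top}. Let $P$ be the player who loses when top positions occur infinitely often, and let $Q$ be the other player.

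\begin{definition}
For a well-order $\alpha$, the game $\A^\alpha$ is $\A$ played with a clock $\beta\in\alpha$. After each move from a top position, $P$ must lower the clock, and loses if this is impossible. Formally, $\A^\alpha$ has positions $(v,\beta)$ and auxiliary positions at which $P$ lowers the clock. Top and auxiliary positions receive priority $0$, and the others keep their priorities.
\end{definition}

By $\Par_n$, the game $\A^\alpha$ has a solution. Let $W^\beta(\A)$ be the set of $v$ such that $P$ wins from $(v,\beta)$. This set depends only on the order type of $\beta$, and it increases with $\beta$. Since well-orders are comparable, we may treat $\beta$ as an ordinal. The next lemma is the usual argument with ordinal signatures (see \cite{EJ}).

\begin{lemma}\label{lem clock}
Write $W^\beta$ for $W^\beta(\A)$.
\begin{enumerate}
\item If $W^{\gamma+1}=W^\gamma$ for some $\gamma$, then $\A$ has a solution.
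\item If $\A$ has a solution, then there is $\gamma$ such that $W^\beta\subseteq W^\gamma$ for all $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix a solution of $\A^{\gamma+2}$. For $v\in W^\gamma$, let $\beta(v)$ be the least $\beta$ with $v\in W^\beta$, and let $P$ move as at $(v,\beta(v))$. In a resulting play, $\beta(v)$ never increases, and it decreases after each top position. Hence a tail of the play has no top positions and follows the winning strategy of $P$ at a fixed clock. Thus, $P$ wins.

For $v\notin W^\gamma$, let $Q$ move as at $(v,\gamma+1)$. The next position is outside $W^{\gamma+1}$ if $v$ is not top, and outside $W^\gamma$ if $v$ is top. So the play stays outside $W^\gamma=W^{\gamma+1}$. Either it has infinitely many top positions, or a tail follows the winning strategy of $Q$ at clock $\gamma+1$. In both cases, $Q$ wins.

(2) Let $\tau$ be the strategy of $P$ in the solution. For $v\in W_P$, write $w\prec v$ if some finite play following $\tau$ leads from $v$ to $w$ and contains a move from a top position. This relation is well-founded. Let $\gamma$ be the Kleene--Brouwer order of the tree of $\prec$-descending sequences. Then $P$ wins $\A^\gamma$ from $(v,\langle v\rangle)$ by following $\tau$ and appending the current position whenever the clock must be lowered. Hence $W_P\subseteq W^\gamma$. On the other hand, $W^\beta\subseteq W_P$ for every $\beta$, because a winning strategy for $P$ with a clock yields one without it.
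\end{proof}

We next use a dominating function to remove the lowest priority.

\begin{definition}
A \emph{stretch} of a play is a maximal run of consecutive positions of priority $0$. For a function $g$, the game $\A_g$ is $\A$ with the following additional rules. When a stretch begins, player $0$ announces a number $c$, and then player $1$ announces a number $t$. During the stretch, player $0$ may move from $u$ only to positions whose codes are at most $\max(c,g(u))$. Player $1$ loses if the stretch lasts more than $t$ moves.

The positions inside a stretch record $c$ and the remaining time, and have priority $0$. We regard each position of $\A$ as a position of $\A_g$; if its priority is $0$, it begins a stretch.
\end{definition}

Every infinite play of $\A_g$ has infinitely many positions of positive priority. So we may replace priority $0$ by $1$ without changing the winner of any play. Thus, $\A_g$ has a solution by $\Par_n$. When we add a clock to $\A_g$, we use its original priorities.

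\begin{lemma}\label{lem bounded game}
Let $\tau_0,\tau_1$ be the strategies in a solution of $\A^\alpha$. Let $\tau_{0,\beta}(u)$ be the position of $\A$ chosen by $\tau_0$ at $(u,\beta)$, or $0$ if none is chosen. If $\tau_{0,\beta}\leq^*g$ for all $\beta\in\alpha$, then $W^\beta(\A_g)$ and $W^\beta(\A)$ contain the same positions of $\A$ for all $\beta\in\alpha$.
\end{lemma}
\begin{proof}
We show that the winner $i$ of $\A^\alpha$ from $(v,\beta)$ wins $(\A_g)^\alpha$ by following $\tau_i$. We only need to specify the announcements. During a stretch, the clock has a constant value $\beta'$.

[Case $i=0$] Player $0$ announces the least $c$ such that $\tau_{0,\beta'}(u)\leq\max(c,g(u))$ for all $u$. Then all moves of $\tau_0$ are legal.

[Case $i=1$] The continuations inside the stretch that follow $\tau_1$ and respect the announced $c$ form a finitely branching tree. It has no infinite path, since player $0$ would win such a play. By K\"onig's lemma it is finite, and player $1$ announces a number exceeding its height.
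\end{proof}

\begin{theorem}\label{thm parity}
$\BC$ proves $\forall n\,\Par_n$, and hence $\Snd$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem base} and induction, it is enough to solve $\A$ assuming $\Par_n$. Let $\varphi(v,h)$ be the $\Sigma^1_2$-formula stating that there are a well-order $\alpha$ and a solution of $\A^\alpha$ such that
\[
\exists\beta\in\alpha\;(v\in W^\beta(\A))\quad\text{and}\quad\forall\beta\in\alpha\;(\tau_{0,\beta}\leq^*h).
\]
Any sequence of functions has a $\leq^*$-upper bound. Thus, $\exists h\,\varphi(v,h)$ holds whenever $v$ is in some $W^\beta(\A)$. By Lemma~\ref{lem dominate}, a single $g$ satisfies $\varphi(v,g)$ for all such $v$.

Since $\A_g$ has a solution, there is $\gamma$ such that $W^\beta(\A_g)\subseteq W^\gamma(\A_g)$ for all $\beta$. Let $v\in W^{\gamma+1}(\A)$, and take $\alpha$ and $\beta$ witnessing $\varphi(v,g)$. If $\beta\leq\gamma$, then $v\in W^\gamma(\A)$. Otherwise, Lemma~\ref{lem bounded game} applies to both $\beta$ and $\gamma$. It gives $v\in W^\beta(\A_g)\subseteq W^\gamma(\A_g)$, and then $v\in W^\gamma(\A)$. Hence $W^{\gamma+1}(\A)=W^\gamma(\A)$, and $\A$ has a solution by Lemma~\ref{lem clock}.
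\end{proof}

\subsection{The model of definable classes}

We will see in Section 5 that $\BC$ does not prove $\R$. However, $\R$ holds for the definable classes of any model of $\BC$.

\begin{lemma}\label{lem classes}
Let $\M\models\BC$. Let $\D$ have the same first-order part as $\M$, and let its sets be all subsets of $\N^\M$ definable in $\M$ with parameters.
\begin{enumerate}
\item $\D\models\ACAo$, and $\M$ is a $\beta$-submodel of $\D$.
\item For each $X\in\M$, the model $\D$ has a coded $\beta$-model $\K$ of $\Snd$ such that $X\in\K\subseteq\M$.
\item $\D\models\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim follows from full induction in $\M$. If a tree in $\M$ has a path in $\D$, then this path is bounded by a function in $\M$. So the tree has a path in $\M$ by K\"onig's lemma.

(2) We work in $\M$. Let $\K_0$ be a coded $\beta$-model containing $X$. Given $\K_i$, the disjoint union of all games in $\K_i$ with priorities at most $i$ has a solution by Theorem~\ref{thm parity}. Hence some coded $\beta$-model contains $\K_i$ and satisfies that all these games have solutions. This is a $\Pi^1_1$-condition on the model, so a fixed uniformizing formula selects one such model $\K_{i+1}$. By full induction, there is a unique sequence $\K_0,\ldots,\K_i$ of this kind for every $i\in\N^\M$.

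Thus, $\K=\bigcup_i\K_i$ is coded in $\D$. It is a $\beta$-submodel of $\M$, and hence of $\D$. It satisfies $\ACAo+\forall n\,\Par_n$ by construction. So it satisfies $\Snd$ by Theorem~\ref{thm PY}.

(3) Let $Z\in\D$. Let $\M[Z]$ consist of the sets that are $\Delta^0_1$-definable from $Z$ and a set in $\M$. These sets are represented in $\M$ by pairs of an index and a set. Hence $\M[Z]$ has the same definable relations on $\N^\M$ as $\M$. It follows that $\M[Z]$ satisfies full induction, $\RCAo$ and bounded choice. We apply (2) to $\M[Z]$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main} $(3\to1)$]
Write $\pi\equiv\forall X\sigma(X)$ with $\sigma\in\Sigma^1_2$. Let $X\in\M\models\BC$, and take $\K$ as in Lemma~\ref{lem classes}(2). Since $\D\models\R$, we have $\K\models\sigma(X)$. Since $\K$ is a $\beta$-submodel of $\M$, we obtain $\M\models\sigma(X)$.
\end{proof}

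\section{Iterated ultrafilter limits}

To obtain a model of $\DRT$, we will add sets $D_0,D_1,\ldots$ such that $D_k$ computes a homogeneous set for every coloring in the extension by $D_0,\ldots,D_{k-1}$. The model will be the Turing ideal generated by these sets and one given parameter. If the forcing has enough automorphisms, then each coloring definable over this ideal already appears at some stage.

Forcing with a single ultrafilter at each stage need not have these automorphisms. We therefore use all translates of an ultrafilter at once. In this section, we present the resulting iteration as a sequence of countable groups with topologies.

We use the following facts from \cite[Sections VII.4--VII.6]{Simpson}. Over $\Pi^1_1\hyp\CAo$, the class $L[X]$ of sets constructible from $X$ is $\Sigma^1_2$-definable, is elementary for $\Sigma^1_2$-formulas, and satisfies $V=L[X]$. Under $V=L[X]$, there is a $\Sigma^1_2$ well-ordering $<_L$ of all sets. The predecessors of each set can be enumerated, and being such an enumeration is a $\Sigma^1_2$-condition. Finally, $\Pi^1_2\hyp\CAo$ proves $\Sigma^1_2$-choice and its own relativization to $L[X]$.

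\begin{definition}
A formula $\exists W\psi(Y,Z,W)$ with $\psi\in\Pi^1_1$ defines an \emph{operation} $Y\mapsto Z$ if it is single-valued and, for each sequence $\langle Y_n\rangle_n$, there is a sequence $\langle Z_n,W_n\rangle_n$ with $\forall n\,\psi(Y_n,Z_n,W_n)$.
\end{definition}

This is a $\Pi^1_3$-condition. In $\Pi^1_2\hyp\CAo$, an operation is just a total function with a $\Sigma^1_2$-graph.

\begin{lemma}[$\Pi^1_2\hyp\CAo$]\label{lem recursion}
A recursion whose steps are given by an operation has a unique result along each well-order, and being the result is a $\Sigma^1_2$-condition. If such a recursion on the ordinals produces a decreasing sequence of sets, then the sequence is eventually constant.
\end{lemma}
\begin{proof}
The first claim follows from $\Sigma^1_2$-transfinite induction and $\Sigma^1_2$-choice. For the second, the numbers removed at some stage form a set by $\Sigma^1_2$-comprehension. For each of them, choose a well-order along which it is removed. No number is removed after the sum of these well-orders.
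\end{proof}

By a \emph{topology} on a countable set $\Gamma$, we mean an operation $\Int$ satisfying Kuratowski's axioms for interior. Put $\lnot A=\Int(\Gamma\setminus A)$. The regular open sets form a Boolean algebra $B$ with countable joins $\bigvee_nb_n=\lnot\lnot\bigcup_nb_n$ and the dual meets. For a sequence $b$ in $B$, put
\[
\liminf b=\bigvee_m\bigwedge_{n\geq m}b_n,\qquad\limsup b=\bigwedge_m\bigvee_{n\geq m}b_n.
\]
Boolean operations on sequences are taken termwise. A \emph{limit} is an operation $\Lim\colon B^\N\to B$ that is a Boolean homomorphism and sends each eventually constant sequence to its eventual value. Intuitively, a limit is a name for a nonprincipal ultrafilter.

\begin{lemma}[{$\Pi^1_2\hyp\CAo+V=L[X]$}]\label{lem limit}
Every topology has a limit, which is defined uniformly from $\Int$.
\end{lemma}
\begin{proof}
We carry out the usual construction of an ultrafilter with truth values in $B$, by recursion along $<_L$. Once $\Lim b$ is defined, let $b^*=\langle b_n\leftrightarrow\Lim b\rangle_n$. For a finite set $E$ of sequences, let $E^*$ be the meet of the $b^*$ for $b\in E$. Define
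\[
\Lim b=\bigvee_E\liminf(E^*\to b),
\]
where $E$ ranges over the finite sets of sequences preceding $b$. This is a countable join, so $\Lim$ is an operation by Lemma~\ref{lem recursion}.

We prove $\limsup E^*=1$ by induction on the last element $b$ of $E$. The case of empty $E$ is trivial. Let $E_0=E\setminus\{b\}$. For each finite set $E_1$ of predecessors of $b$, we have $\limsup(E_0\cup E_1)^*=1$. Hence $\liminf(E_1^*\to b)\leq\limsup(E_0^*\land b)$. Therefore,
\[
\Lim b\leq\limsup(E_0^*\land b),\qquad
\lnot\Lim b\leq\lnot\liminf(E_0^*\to b)=\limsup(E_0^*\land\lnot b).
\]
So both $\Lim b$ and $\lnot\Lim b$ are below $\limsup E^*$, as desired.

Let $p$ be a Boolean term with constants from $B$, and let $E=\{b^1,\ldots,b^r\}$. For each $n$,
\[
p(\Lim b^1,\ldots,\Lim b^r)\land E^*_n\leq p(b^1_n,\ldots,b^r_n).
\]
Thus, if the right-hand side is $0$ for all large $n$, then $p(\Lim b^1,\ldots,\Lim b^r)=0$. So every Boolean identity that eventually holds termwise also holds for the limits. This proves the lemma.
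\end{proof}

\begin{definition}
Let $\Gamma_0$ be the trivial group. Given $\Gamma_k$, let $F_k$ be the set of finite subsets of $\Gamma_k\times\N$. The group $\Gamma_k$ acts on subsets of $\Gamma_k\times\N$ by $s(r,m)=(sr,m)$. Let $\Gamma_{k+1}$ be the group $\Gamma_k\times F_k$ with
\[
(s,t)(s',t')=(ss',\,t\mathbin\triangle st').
\]
The projection $(s,t)\mapsto s$ and the embedding $s\mapsto(s,\varnothing)$ are homomorphisms. For $U\subseteq\Gamma_{k+1}$ and $t\in F_k$, put $U_t=\{s:(s,t)\in U\}$.
\end{definition}

\begin{lemma}[{$\ACAo+\Snd+V=L[X]$}]\label{lem tower}
For every $k$, there are operations $\Int_k$ and $\Lim_k$ with the following properties. They are defined with parameter $X$ by a fixed primitive recursive sequence of $\Sigma^1_2$-formulas.
\begin{enumerate}
\item $\Int_k$ is a topology on $\Gamma_k$ that is invariant under left translations.
\item $\Lim_k$ is a limit for its regular open algebra $B_k$. For $r\in\Gamma_k$, we write $\Lim_k^r\langle b_m\rangle_m$ for $r\Lim_k\langle r^{-1}b_m\rangle_m$.
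\item If $k=j+1$, then $U\subseteq\Gamma_k$ is open if and only if, for all $t\in F_j$ and $r\in\Gamma_j$, the set $U_t$ is open and
\[
U_t\subseteq\Lim_j^r\bigl\langle\lnot\lnot U_{t\triangle\{(r,m)\}}\bigr\rangle_m.
\]
\item For each family $\langle b_u:u\in\N^{<\N}\rangle$ in $B_k$, there are an ordinal $\gamma$ and a family $\langle b^\beta_u:\beta\leq\gamma+1,\ u\in\N^{<\N}\rangle$ such that
\[
b^\beta_u=b_u\land\bigvee_n\bigwedge_{\beta'<\beta}b^{\beta'}_{u^\frown n}
\quad\text{and}\quad b^{\gamma+1}_u=b^\gamma_u.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta(k,X)$ be the assertion for $k$. It is a $\Pi^1_3$-formula. We first work in $\Pi^1_2\hyp\CAo+V=L[X]$ and prove $\theta(0,X)$ and $\theta(k,X)\to\theta(k+1,X)$. At each level, (2) follows from (1) by Lemma~\ref{lem limit}, and (4) follows by Lemma~\ref{lem recursion}. The topology on $\Gamma_0$ is trivial. So it remains to construct $\Int_{k+1}$.

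Define a monotone operation $\Phi$ on subsets of $\Gamma_{k+1}$ by
\[
\Phi(U)_t=\Int_k U_t\cap\bigcap_{r\in\Gamma_k}\Lim^r_k\bigl\langle\lnot\lnot U_{t\triangle\{(r,m)\}}\bigr\rangle_m.
\]
For $A\subseteq\Gamma_{k+1}$, let $\Int_{k+1}A$ be the eventual value of the decreasing sequence
\[
U^\beta=A\cap\Phi\Bigl(\bigcap_{\beta'<\beta}U^{\beta'}\Bigr).
\]
This defines an operation by Lemma~\ref{lem recursion}. Its $\Sigma^1_2$-index is obtained primitive recursively from those of $\Int_k$ and $\Lim_k$. The set $\Int_{k+1}A$ is the largest $U\subseteq A$ with $U\subseteq\Phi(U)$. This gives (3).

The whole group is open. Open sets are closed under binary intersections, because $\lnot\lnot$ preserves binary intersections of open sets and $\Lim_k^r$ is a homomorphism. Hence $\Int_{k+1}$ is a topology. For invariance, let $U'=(s,u)U$ and $t'=u\mathbin\triangle st$. Then
\[
U'_{t'}=sU_t,\qquad U'_{t'\triangle\{(sr,m)\}}=sU_{t\triangle\{(r,m)\}},\qquad
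\Lim_k^{sr}\langle sb_m\rangle_m=s\Lim_k^r\langle b_m\rangle_m.
\]
So the condition in (3) for $U,t,r$ implies that for $U',t',sr$. This proves $\theta(k+1,X)$.

Now let $\Theta(k)$ state that $\theta(k,X)$ holds in $L[X]$ for every $X$. Since $L[X]$ is $\Sigma^1_2$-definable and $\Sigma^1_2$-elementary, $\Theta(k)$ can be written as a $\Pi^1_3$-formula. We have shown that $\Pi^1_2\hyp\CAo$ proves $\Theta(0)\land\forall k(\Theta(k)\to\Theta(k+1))$. Hence $\ACAo$ proves that every numerical instance of $\Theta$ is provable in $\Pi^1_2\hyp\CAo$. By $\Snd$, we obtain $\forall k\,\Theta(k)$.
\end{proof}

\section{Model-theoretic proof of conservation}

In this section, we prove $(2\to3)$ of Theorem~\ref{thm main}. We fix a countable model $\VV$ of $\R+V=L[X]$, where $X\in\VV$. Numbers range over the first-order part of $\VV$, which may be nonstandard. Finiteness is also understood in the sense of $\VV$.

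Call $\K\in\VV$ \emph{suitable} if it is a coded $\beta$-model of $\Snd+V=L[X]$ containing $X$. If $\K$ is any coded $\beta$-model of $\Snd$ containing $X$, then $L[X]^\K$ is suitable, being $\Sigma^1_2$-elementary in $\K$. By taking $\K$ to contain $Y$ and a witness for $Y\in L[X]$, we see that every $Y\in\VV$ belongs to a suitable model.

Lemma~\ref{lem tower} holds both in $\VV$ and in each suitable $\K$. The operations of $\K$ agree with those of $\VV$ by upward absoluteness. Therefore, on arguments from $\K$, they are arithmetical in $\K$, uniformly in $k$. In particular, $\VV$ can apply them to any sequence of arguments, even with varying $k$. Finite recursions and inductions involving them can be carried out in a suitable model. We use these facts freely.

\subsection{Generic extensions}

By Lemma~\ref{lem tower}(3), images and preimages of open sets under $\Gamma_{k+1}\to\Gamma_k$ are open. The same then holds for each projection $p_k\colon\Gamma_l\to\Gamma_k$. For $a\in\Gamma_k\times\N$, the set
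\[
C^k_a=\{(s,t)\in\Gamma_{k+1}:a\in t\}
\]
and its complement are open, because the sequences in (3) are eventually constant for these sets.

\begin{definition}
A \emph{condition} is a nonempty open subset of some $\Gamma_k$ in $\VV$. We identify it with its preimages in the $\Gamma_l$ for $l\geq k$, and order conditions by inclusion. A filter $G$ is \emph{generic} if it meets every dense class definable in $\VV$ with parameters.

A \emph{$k$-name} is a sequence $\tau=\langle\tau_n\rangle_n\in\VV$ of open subsets of $\Gamma_k$. Put $\tau^G=\{n:\tau_n\in G\}$. Let $\VV_k[G]$ consist of the values of the $k$-names, and let $\VV[G]=\bigcup_k\VV_k[G]$.
\end{definition}

Every condition belongs to a generic filter, since $\VV$ is countable. For a generic $G$ and open subsets of $\Gamma_k$, we have
\[
\textstyle\bigcup_nU_n\in G\iff\exists n\,(U_n\in G),\qquad\lnot U\in G\iff U\notin G,\tag{$*$}
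\]
provided that $\langle U_n\rangle_n\in\VV$. Both follow by density. For the second, note that a condition disjoint from $U$ has an open projection disjoint from $U$, and so it is included in $\lnot U$. In particular, $G$ respects the countable joins and meets of $B_k$.

\begin{lemma}\label{lem extension}
For each arithmetical formula $\varphi(n)$ with $k$-names as parameters, there is a sequence $\langle\|\varphi(n)\|\rangle_n\in\VV$ in $B_k$ such that, for all generic $G$,
\[
\VV[G]\models\varphi(n)\iff\|\varphi(n)\|\in G.
\]
The sequence belongs to every suitable model containing the names. Moreover, $\VV[G]\models\ACAo$, and $\VV$ is a $\beta$-submodel of $\VV[G]$.
\end{lemma}
\begin{proof}
The first two claims follow from $(*)$ by induction on $\varphi$. They give arithmetical comprehension. If $U$ is a condition below $\bigcup_n\tau_n$, take the least $n$ with $U\cap\tau_n\neq\varnothing$. The condition $U\cap\tau_n$ ensures that $n$ is the least element of $\tau^G$. So the induction axiom holds by density.

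Each set in $\VV$ has a name with values $\varnothing$ and $\Gamma_0$. Suppose that a tree $T\in\VV$ has a path $f\in\VV_k[G]$. Fix a name for $f$, and let $O=\|f\text{ is a path through }T\|$. The set $\{u:O\cap\|u\subset f\|\neq\varnothing\}$ belongs to $\VV$ and is nonempty. By considering a generic filter containing $O\cap\|u\subset f\|$, we see that each member $u$ is in $T$ and has an immediate successor in this set. Hence $T$ has a path in $\VV$.
\end{proof}

\begin{definition}
Put $D_k=\{a:C^k_a\in G\}$ and $D_{<k}=\langle D_j\rangle_{j<k}$. Note that $D_{<k}\in\VV_k[G]$. Let $\NN_G$ consist of the sets in $\VV[G]$ that are Turing reducible to $X\oplus D_{<k}$ for some $k$.
\end{definition}

Clearly, $\NN_G\models\RCAo$.

\begin{lemma}\label{lem homogeneous}
For every $n$ and every $A\subseteq[\N]^n$ in $\VV[G]$, there is an infinite $H\in\NN_G$ such that $[H]^n\subseteq A$ or $[H]^n\cap A=\varnothing$.
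\end{lemma}
\begin{proof}
Let $A\in\VV_k[G]$. Take a name $\langle b(x):x\in[\N]^n\rangle$ for $A$ with values in $B_k$. By downward recursion on $|x|$, define
\[
b(x)=\Lim_k\langle b(x\cup\{m\})\rangle_m\qquad(|x|<n).
\]
The finitely many terms with $m\in x$ do not affect the limit, and we take them to be empty. Replacing $A$ by its complement replaces every $b(x)$ by $\lnot b(x)$. So we may assume $b(\varnothing)\in G$.

For $t\in F_k$, put $t^\circ=\{m:(1,m)\in t\}$, where $1$ is the identity of $\Gamma_k$. Define $U\subseteq\Gamma_{k+1}$ by
\[
U_t=\bigcap\{b(x):x\subseteq t^\circ,\ |x|\leq n\}.
\]
We check that $U$ is open. Each $U_t$ is regular open. If $r\neq1$, then $U_{t\triangle\{(r,m)\}}=U_t$ for all $m$. If $r=1$ and $m$ is large, then
\[
U_{t\triangle\{(1,m)\}}=U_t\cap\bigcap\{b(x\cup\{m\}):x\subseteq t^\circ,\ |x|<n\}.
\]
The limit of this sequence is $U_t$, since $\Lim_k$ preserves finite intersections. So $U$ is open by Lemma~\ref{lem tower}(3).

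Since $U_\varnothing=b(\varnothing)$, the open sets $(1,u)U$ for $u\in F_k$ cover $b(\varnothing)\times F_k$. Hence $(1,u)U\in G$ for some $u$. Put $H=\{m:(1,m)\in D_k\mathbin\triangle u\}$. Then $H\in\NN_G$. For $x\in[H]^n$, the set $\{(s,t):x\subseteq(t\mathbin\triangle u)^\circ\}$ is a finite intersection of clopen sets in $G$, so it is in $G$ by $(*)$. Its intersection with $(1,u)U$ is included in $b(x)\times F_k$. Thus, $b(x)\in G$, that is, $x\in A$.

It remains to show that $H$ is infinite. If $O\subseteq\Gamma_{k+1}$ is open and $O_t\neq\varnothing$, then $O_{t\triangle\{(1,m)\}}\neq\varnothing$ for infinitely many $m$, by Lemma~\ref{lem tower}(3). Thus, $\bigcup_{m>m_0}C^k_{(1,m)}$ is a dense open set for each $m_0$, and it belongs to $G$. This completes the proof.
\end{proof}

\subsection{Definable colorings}

We next show that every set definable over $\NN_G$ belongs to $\VV[G]$.

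\begin{lemma}\label{lem symmetry}
Let $k\leq l$, let $U\subseteq\Gamma_l$ be open, and let $G$ be generic with $p_k[U]\in G$. Then there is a generic $G'$ such that $U\in G'$, the filters $G$ and $G'$ contain the same subsets of $\Gamma_k$, and $\NN_{G'}=\NN_G$.
\end{lemma}
\begin{proof}
The open sets $g^{-1}U$, for $g$ in the kernel of $p_k$, cover the preimage of $p_k[U]$. Hence $g^{-1}U\in G$ for some such $g$. Let $g_j\in\Gamma_j$ be the image of $g$ under the projection or the embedding. The left translations by the $g_j$ commute with the projections. So they give a definable automorphism of the conditions. Let $G'$ be the image of $G$. It is generic and contains $U$, and it agrees with $G$ on $\Gamma_k$ because $g_k=1$.

If $g_{j+1}=(s,t)$, then the set $D'_j$ obtained from $G'$ is $t\mathbin\triangle sD_j$. Thus, $D'_{<j}$ and $D_{<j}$ are Turing equivalent for every $j$. Hence $\NN_{G'}=\NN_G$.
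\end{proof}

A \emph{term of level $j$} is a pair $(e,j)$. Its value in $\NN_G$ is the set computed from $X\oplus D_{<j}$ by the $e$-th Turing functional, or the empty set if no set is computed. Every set in $\NN_G$ is the value of a term.

\begin{lemma}\label{lem truth}
For each $L_2$-formula $\varphi$, there is a family in $\VV$ of open sets $[\varphi(\vec a)]_k\subseteq\Gamma_k$ with the following property. It is indexed by all $k$ and all tuples $\vec a$ of numbers and terms of level at most $k$, and for all generic $G$,
\[
\NN_G\models\varphi(\vec a)\iff[\varphi(\vec a)]_k\in G.
\]
\end{lemma}
\begin{proof}
We use induction on $\varphi$ in the metatheory. The atomic case is given by the construction in Lemma~\ref{lem extension}, which is uniform in $k$. For negation, conjunction and existential number quantifiers, we take $\lnot$, intersections and unions, respectively. These families exist in $\VV$, and they work by $(*)$.

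For a set quantifier, put
\[
[\exists Y\psi(\vec a,Y)]_k=\bigcup\bigl\{p_k\bigl[\,[\psi(\vec a,b)]_l\,\bigr]:l\geq k,\ b\text{ is a term of level at most }l\bigr\}.
\]
This family is arithmetical in the family for $\psi$. If $\NN_G\models\psi(\vec a,b)$, then $[\psi(\vec a,b)]_l\in G$ for large $l$. So its projection is in $G$, and so is the union.

Conversely, assume that the union is in $G$. Then the projection of some $[\psi(\vec a,b)]_l$ is in $G$. Take $G'$ containing $[\psi(\vec a,b)]_l$ as in Lemma~\ref{lem symmetry}. By the induction hypothesis, $\NN_{G'}\models\exists Y\psi(\vec a,Y)$. The terms in $\vec a$ have the same values for $G$ and $G'$, and $\NN_{G'}=\NN_G$. This completes the proof.
\end{proof}

\begin{theorem}\label{thm model}
For every generic $G$, we have $\NN_G\models\DRT$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem truth}, every set of numbers definable over $\NN_G$ has a $k$-name for some $k$. Thus, full induction follows from Lemma~\ref{lem extension}, and the Ramsey schema follows from Lemma~\ref{lem homogeneous}.
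\end{proof}

\begin{lemma}\label{lem absolute}
Let $\K$ be suitable and $\sigma\in\Sigma^1_2$. If $\NN_G\models\sigma(X)$, then $\K\models\sigma(X)$.
\end{lemma}
\begin{proof}
Over $\ACAo$, write $\sigma(X)$ as $\exists Y(T(X,Y)\text{ has no path})$, where the tree $T(X,Y)$ is uniformly recursive in $X\oplus Y$. Let $Y$ be a witness in $\NN_G$, given by a term of level $k$, and put $T=T(X,Y)$.

By Lemma~\ref{lem homogeneous} and the proof of Lemma~\ref{lem DRT BC}, every function in $\VV[G]$ is bounded by one in $\NN_G$. Also, $\NN_G$ satisfies K\"onig's lemma by Theorem~\ref{thm model} and Lemma~\ref{lem dominate}. Hence $T$ has no path in $\VV[G]$.

The family $b_u=\|u\in T(X,Y)\|$ belongs to $\K$, since the names for $X$ and $D_{<k}$ do. Apply Lemma~\ref{lem tower}(4) in $\K$ to obtain $\gamma$ and $b^\beta_u$. In $\VV[G]$, put $E^\beta=\{u:b^\beta_u\in G\}$. Then, for $\beta\leq\gamma+1$,
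\[
u\in E^\beta\iff u\in T(X,Y)\land\exists n\,\forall\beta'<\beta\;(u^\frown n\in E^{\beta'}).\tag{$**$}
\]
Since $E^{\gamma+1}=E^\gamma$, each node in $E^\gamma$ has an immediate successor in $E^\gamma$. As $T$ has no path, $E^\gamma=\varnothing$.

The existence of $Y$ and $\langle E^\beta\rangle_\beta$ with $(**)$ and $E^\gamma=\varnothing$ is a $\Sigma^1_1$-statement about $X$ and $\gamma$. It holds in $\VV$ by Lemma~\ref{lem extension}, and hence in $\K$. For such witnesses in $\K$, all initial segments of a path through $T(X,Y)$ would belong to every $E^\beta$, by induction on $\beta$. So there is no path, and $\K\models\sigma(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main} $(2\to3)$]
Write $\pi\equiv\forall X\sigma(X)$ with $\sigma\in\Sigma^1_2$, and assume that (3) fails. Take a countable model of $\R$ with a set $X$ that belongs to a coded $\beta$-model of $\Snd+\lnot\sigma(X)$. Let $\VV$ be its $L[X]$. The theory $\R$ is $\Pi^1_3$-axiomatized, and the stated property of $X$ is $\Sigma^1_2$. So $\VV$ satisfies $\R+V=L[X]$ and has a coded $\beta$-model $\K_0$ of $\Snd+\lnot\sigma(X)$.

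The model $\K=L[X]^{\K_0}$ is suitable and satisfies $\lnot\sigma(X)$. By Theorem~\ref{thm model} and Lemma~\ref{lem absolute}, we have $\NN_G\models\DRT+\lnot\sigma(X)$ for any generic $G$. Thus, $\DRT\nvdash\pi$.
\end{proof}

\section{Summary and comparison with comprehension}

We now express Theorem~\ref{thm main} in terms of iterated reflection, as in \cite{ASY,Suzuki}.

\begin{definition}
For $r\in\omega$ and a formula $\eta(X)$, let $\Ch_r(X,\eta)$ be the $\Sigma^1_1$-formula stating that there are coded $\omega$-models $\K_0\in\K_1\in\cdots\in\K_r$ of $\ACAo+\Snd$ with the following properties.
\begin{itemize}
\item $X\in\K_0$ and $\K_0\models\eta(X)$.
\item For each $i<r$, $\K_{i+1}$ satisfies that $\K_i$ is a $\beta$-model.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm summary}
Let $T$ be $\BC$ or $\DRT$. Then the following hold.
\begin{enumerate}
\item $\Th_{\Pi^1_3}(T)\equiv\ACAo+\{\forall X(\eta(X)\to\Ch_r(X,\eta)):\eta\in\Pi^1_2,\ r\in\omega\}$.
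\item $\Th_{\Pi^1_2}(T)\equiv\ACAo+\{\forall X\,\Ch_r(X,\top):r\in\omega\}\equiv\Th_{\Pi^1_2}(\R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The listed axioms have the required complexity. We show that they hold in every $\M\models\BC$. Assume $\M\models\eta(X)$, and take $\K_0$ as in Lemma~\ref{lem classes}(2). Since $\eta\in\Pi^1_2$, we have $\K_0\models\eta(X)$. Since $\D\models\R$, we can extend $\K_0$ to a chain witnessing $\Ch_r(X,\eta)$ in $\D$. This $\Sigma^1_1$-statement then holds in $\M$.

For the converse, we use the compactness argument of \cite{ASY}. Let $T\vdash\pi$, where $\pi\equiv\forall X\sigma(X)$ and $\sigma\in\Sigma^1_2$. We claim that, for some $r$, $\ACAo$ proves $\K_0\models\pi$ for every chain $\K_0,\ldots,\K_r$ as above. Otherwise, some model of $\ACAo$ has an infinite such chain $\langle\K_i\rangle_{i\in\omega}$ with $\K_0\models\lnot\pi$. Each $\K_i$ is a coded $\beta$-model of $\Snd$ in the union of the chain. So the union satisfies $\R$, contrary to Theorem~\ref{thm main}.

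By the claim, the axiom in (1) for this $r$ and $\eta\equiv\lnot\sigma$ implies $\pi$. If $\sigma\in\Sigma^1_1$, then $\forall X\,\Ch_r(X,\top)$ already implies $\pi$ by upward absoluteness. Finally, $\R$ proves that a $\Pi^1_2$-sentence is true if and only if it holds in all coded $\beta$-models of $\Snd$. So the last equivalence in (2) follows from Theorem~\ref{thm main}.
\end{proof}

\begin{corollary}
Let $T$ be $\BC$ or $\DRT$.
\begin{enumerate}
\item $T$ proves the $\Pi^1_3$-soundness, and hence the consistency, of $\Pi^1_2\hyp\CAo$.
\item Every $\Pi^1_3$-theorem of $T$ is provable in $\Pi^1_2\hyp\CA$. The converse fails for the $\Pi^0_1$-sentence $\mathsf{Con}(\R)$.
\item $T$ proves neither $\R$ nor $\Delta^1_2$-comprehension.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) is Theorem~\ref{thm parity}. For the rest, recall that an extension of $\RCAo$ with full induction proves uniform reflection for each of its finitely axiomatized subtheories, by cut elimination and partial truth definitions. Recall also that $\Delta^1_2$-comprehension with full induction proves $\Sigma^1_2\hyp\mathsf{DC}_0$, and hence $\beta$-model reflection for $\Pi^1_3$-formulas \cite[Theorems VII.6.9 and VII.7.6]{Simpson}.

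(2) By these facts, $\Pi^1_2\hyp\CA$ proves $\Snd$, then $\R$, and then $\mathsf{Con}(\R)$. By Theorem~\ref{thm main} and upward absoluteness, $\R$ proves every $\Pi^1_3$-theorem of $T$. In particular, $T\nvdash\mathsf{Con}(\R)$ by G\"odel's second incompleteness theorem.

(3) If $T$ proved $\R$, then it would prove $\mathsf{Con}(\R)$. If $T$ proved $\Delta^1_2$-comprehension, then it would prove $\R$ by reflecting $\Snd$.
\end{proof}

\begin{remark}
Our upper bound covers Ramsey's theorem for all finite exponents. We do not know the strength of the corresponding schema for arbitrary definable partitions of the infinite subsets of $\N$.
\end{remark}

\end{document}
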